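\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\D{\mathbb D}
\def\T{\mathbb T}
\def\M{\mathcal M}
\def\HH{\mathcal H}
\def\eps{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dive}{div}
\def\step#1#2{\par\medskip\noindent{\underline{\it Step~#1.}}\emph{ #2}\par}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Bi-Lipschitz approximation with a linear bound]{A short proof of the approximation theorem for planar bi-Lipschitz homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Daneri and Pratelli on the smooth and piecewise affine approximation of a planar $L$ bi-Lipschitz homeomorphism and of its inverse. The proof uses only classical tools, and it lowers the bi-Lipschitz constants of the approximating maps from $CL^{28/3}$ and $CL^4$ to $CL$.
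\end{abstract}

\maketitle

\section{Introduction}

This paper concerns orientation-preserving homeomorphisms $u:\Omega\longrightarrow\Delta$ between bounded open subsets of $\R^2$ which are $L$ bi-Lipschitz, that is,
\[
L^{-1}|z-z'|\leq |u(z)-u(z')|\leq L|z-z'|\qquad\forall\,z,z'\in\Omega\,.
\]
Our purpose is to give a short and self-contained proof of the following result.

\begin{theorem}\label{main}
There is a geometric constant $C_0$ with the following property. Let $\Omega\subseteq\R^2$ be bounded and open, let $u:\Omega\longrightarrow\Delta$ be an $L$ bi-Lipschitz orientation-preserving homeomorphism, and let $\bar\eps>0$ and $1\leq p<\infty$. Then there is a $C_0L$ bi-Lipschitz orientation-preserving homeomorphism $v:\Omega\longrightarrow\Delta$ which agrees with $u$ on $\partial\Omega$ and satisfies
\begin{equation}\label{approximation}
\begin{split}
\|u-v\|_{L^\infty(\Omega)}&+\|u^{-1}-v^{-1}\|_{L^\infty(\Delta)}\\
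&+\|Du-Dv\|_{L^p(\Omega)}+\|Du^{-1}-Dv^{-1}\|_{L^p(\Delta)}\leq\bar\eps\,.
\end{split}
\end{equation}
One can take $v$ to be a $C^\infty$ diffeomorphism, and one can also take it to be countably piecewise affine.
\end{theorem}

Since $L\geq1$, this contains the main theorem of Daneri and Pratelli~\cite[Theorem~1.1]{DP}, where the constant is $C_1L^4$ in the piecewise affine case and $C_2L^{28/3}$ in the smooth one. Linear growth is optimal, because a uniform limit of $K$ bi-Lipschitz maps is $K$ bi-Lipschitz. We do not treat the finitely piecewise affine variant on polygons~\cite[Theorem~1.2]{DP}.

The difficulty of the problem is that mollification and interpolation both destroy injectivity. Its motivation comes from nonlinear elasticity, see~\cite{Ball2}. For planar $W^{1,p}$ homeomorphisms, with no control of the inverses, it was solved by Iwaniec, Kovalev and Onninen~\cite{IKO} when $1<p<\infty$, and by Hencl and Pratelli~\cite{HP} when $p=1$. The inverses were first controlled in~\cite{DP}, and later in~\cite{Pra} for bi-Sobolev maps with $p=1$.

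The proof in~\cite{DP} has four parts. The map $u$ is interpolated on squares where $Du$ is nearly constant in the mean. It is then replaced by a polygonal map on a grid covering the rest of $\Omega$, which takes a long case analysis along the sides and at the vertices. The cells of the grid are filled by the piecewise affine extension theorem of~\cite{DPext}. Finally, the result is smoothed by the theorem of Mora-Corral and Pratelli~\cite{MP}. Each of the last two results takes a paper of its own.

We use neither of them, and we never construct polygonal approximations of arbitrary bi-Lipschitz curves. Instead, we build the smooth map first, by repeating a single operation on overlapping discs, and the piecewise affine map is just an interpolation of the smooth one. The operation is based on Kovalev's extension from the circle to the disc~\cite{Kov2}, which has a linear bound (see also~\cite{Tukia,Kov1} for the line). We need more regularity than is stated in~\cite{Kov2}, and we include a complete proof of the version we use. We make no attempt to compute $C_0$; the value given by our argument is far larger than the explicit constants $C_1$ and $C_2$ of~\cite{DP}.

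\section{Scheme of the proof and plan of the paper}\label{sect:scheme}

From real analysis we use the theorems of Rademacher and Egorov, the area formula and the Brouwer degree. From complex analysis we use three classical facts (see~\cite[Chapters~1--3]{Pom}, in particular Theorem~3.9 there for the third one). Here $\D$ is the open unit disc, $\T=\partial\D$, and $G$ is a bounded Jordan domain.
\begin{itemize}
\item \emph{Riemann--Carath\'eodory.} There is a homeomorphism $\Phi:\overline\D\longrightarrow\overline G$, conformal in $\D$, which sends three given points of $\T$ to three given points of $\partial G$ having the same cyclic order.
\item \emph{Koebe.} $G$ contains the open disc with center $\Phi(0)$ and radius $|\Phi'(0)|/4$.
\item \emph{Kellogg--Warschawski.} If $\xi\in\T$ and $\partial G$ is a regular smooth arc near $\Phi(\xi)$, then near $\xi$ the derivative $\Phi'$ extends continuously to $\overline\D$ and does not vanish.
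\end{itemize}
From these facts we derive the following version of Kovalev's theorem. We denote by $\M(K)$ the set of $2\times2$ matrices $M$ with $\det M>0$, $|M|\leq K$ and $|M^{-1}|\leq K$, in the operator norm.

\begin{theorem}\label{ext}
Let $f:\T\longrightarrow\R^2$ be a $K$ bi-Lipschitz, anti-clockwise parameterization of a Jordan curve. Then $f$ has a continuous extension $F$ to $\overline\D$ which is smooth in $\D$, with $DF\in\M(CK)$ for a geometric constant $C$. If $f$ is smooth on an open subset $\Gamma$ of $\T$, then $DF$ extends continuously to $\D\cup\Gamma$.
\end{theorem}

This theorem is used in two ways.

\medskip\noindent\textbf{Approximation on the good triangles.} We take a large compact set $E$ on which $u$ is uniformly differentiable, and we translate a fine triangular grid so that most of its \emph{vertices} lie in $E$. On the triangles with all vertices in $E$ we interpolate $u$, and we fill their neighbours by Theorem~\ref{ext}. The division into good and bad cells follows~\cite{DP}. The gain from our choice of vertices is that the interpolation error is small compared with the distance from a vertex, so that the vertices need no special treatment. A similar choice of endpoints is made for curves in~\cite[Section~2]{PR}.

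\medskip\noindent\textbf{Smoothing on overlapping discs.} We replace the map inside a disc by the extension of its boundary values. Where the old map was smooth on the circle, the two differentials agree in the tangential direction, and so a cut-off can join the two maps. Thus all singular points in the disc are removed and \emph{no new ones are created}. A bounded number of families of disjoint small discs covers the singular set, so after a bounded number of rounds the map is smooth. Successive local replacements are used in~\cite{IKO}, the blending of two maps along a common side in~\cite{MP}, and the use of boundedly many disjoint families is familiar from the work of Tukia and V\"ais\"al\"a, see~\cite{TV}.

\subsection*{Plan of the paper}
Section~\ref{sect:prel} fixes the notation and recalls three standard lemmas. Theorem~\ref{ext} is proved in Section~\ref{sect:ext}. Sections~\ref{sect:good} and~\ref{sect:bad} carry out the two steps above and give the smooth case of Theorem~\ref{main}. The piecewise affine case is deduced in Section~\ref{sect:pa}.

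\section{Preliminary Notation and Definitions}\label{sect:prel}

We identify $\R^2$ with $\mathbb C$. Smooth means $C^\infty$, and $|A|$ is the area of a planar set or the length of an interval. The letter $C$ denotes geometric (that is, absolute) constants which may change from line to line. We write $a\lesssim b$ for $a\leq Cb$, and $a\approx b$ for $a\lesssim b\lesssim a$. The sets $\Omega$, $\Delta$ and the map $u$ are those of Theorem~\ref{main}, and $d_\Omega(z)=\dist(z,\partial\Omega)$.

\begin{definition}
We call $\HH(K)$ the class of $K$ bi-Lipschitz orientation-preserving homeomorphisms of $\Omega$ onto $\Delta$. Two maps $v,w$ on $\Omega$ are \emph{$\eta$-close} if $|v-w|\leq\eta\,d_\Omega$ everywhere. A map is \emph{countably piecewise affine} if it is affine on each triangle of a locally finite triangulation of $\Omega$.
\end{definition}

Every $w\in\HH(K)$ extends to a $K$ bi-Lipschitz map of the closures, which sends $\partial\Omega$ onto $\partial\Delta$. It has degree $1$ at the points of $\Delta$, and $Dw\in\M(K)$ wherever it is differentiable.

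\begin{lemma}\label{matrix}
Let $A\in\M(K)$.
\begin{enumerate}
\item[(i)] If $|B-A|\leq1/(2K)$, then $B\in\M(2K)$.
\item[(ii)] If $B\in\M(K)$ and $A\tau=B\tau$ for some $\tau\neq0$, then the segment $[A,B]$ lies in $\M(K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), the singular values stay in $[1/(2K),2K]$ along $[A,B]$, so the determinant stays positive. In (ii), the determinant is affine along $[A,B]$ and the norm is convex. Hence the inequalities $\det M>0$, $|M|\leq K$ and $|M|\leq K\det M$ pass from the endpoints to the segment. They define $\M(K)$, since $|M^{-1}|=|M|/\det M$.
\end{proof}

The next lemma is a simple form of Ball's invertibility theorem~\cite{Ball1}, for arbitrary bounded open sets. Thanks to it, we only have to estimate the differentials of the maps that we construct.

\begin{lemma}\label{invert}
Let $w\in\HH(K)$ and $K'\geq K$. Let $v:\Omega\longrightarrow\R^2$ be locally Lipschitz and $\frac1{2K}$-close to $w$, with $Dv\in\M(K')$ a.e. Then $v\in\HH(K')$ and $v=w$ on $\partial\Omega$.
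\end{lemma}
\begin{proof}
Since $\dist(w(z),\partial\Delta)\geq d_\Omega(z)/K$, we have $v(\Omega)\subseteq\Delta$. Moreover $v$ extends continuously by $w$ to $\partial\Omega$, so it has degree $1$ at every point of $\Delta$, and $v(\Omega)=\Delta$. As $\det Dv>0$ a.e., the degree counts the preimages of almost every point. Thus a.e.\ $\zeta\in\Delta$ has exactly one preimage $g(\zeta)$. For $\phi\in C^\infty_c(\Delta;\R^2)$, the area formula and the Piola identity $\dive\big((\adj Dv)\,\phi(v)\big)=(\dive\phi)(v)\det Dv$ give
\[
\int_\Delta g\dive\phi=\int_\Omega z\,(\dive\phi)(v)\det Dv=-\int_\Omega(\adj Dv)\,\phi(v)=-\int_\Delta(Dv\circ g)^{-1}\phi\,.
\]
So $g$ has a weak differential bounded by $K'$, and hence a locally $K'$-Lipschitz representative. For this representative $g(v(z))=z$ a.e., because preimages of null sets are null, and then everywhere by continuity. Therefore $v$ is a homeomorphism of $\overline\Omega$ onto $\overline\Delta$.

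It is $K'$-Lipschitz on segments contained in $\Omega$. If a segment from $z\in\Omega$ to $z'\in\Omega$ leaves $\Omega$, let $a$ and $b$ be its first and last points on $\partial\Omega$, where $v=w$. Then
\[
|v(z)-v(z')|\leq K'|z-a|+K|a-b|+K'|b-z'|\leq K'|z-z'|\,.
\]
The same argument applies to $v^{-1}$.
\end{proof}

The last lemma is the Whitney decomposition.

\begin{lemma}\label{whitney}
Let $\rho$ be a $1$-Lipschitz function on $\Omega$ with $0<\rho\leq d_\Omega$. Then $\Omega$ is a locally finite union of closed dyadic squares $Q$, with disjoint interiors, such that $\diam Q<\rho\leq4\diam Q$ on $Q$.
\end{lemma}
\begin{proof}
Extend $\rho$ by zero, and take the maximal dyadic squares with $\diam Q<\min_Q\rho$. They cover $\Omega$. The parent of such a square $Q$ contains a point where $\rho\leq2\diam Q$. This gives the upper bound on $\rho$, which in turn gives local finiteness.
\end{proof}

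\section{Extension from the circle}\label{sect:ext}

Here we prove Theorem~\ref{ext}. The formula $F=\Phi\circ\Psi^{-1}$, the three-point normalization and the comparison of derivatives through harmonic measure are taken from~\cite{Kov2}. We use a different variant $\Psi$ of the Beurling--Ahlfors extension~\cite{BA}, which is smooth also at the origin and can be estimated in the same way at all points.

\subsection{A distortion lemma}
The following estimates are well known.

\begin{lemma}\label{distortion}
Let $\Phi:\overline\D\longrightarrow\overline G$ be as in Section~\ref{sect:scheme}, let $\zeta\in\D$ and $R=(1-|\zeta|^2)|\Phi'(\zeta)|$. If a closed arc $J\subseteq\T$ has harmonic measure at least $\theta>0$ with respect to $\zeta$, then
\[
\dist\big(\Phi(\zeta),\Phi(J)\big)\leq8^{1/\theta}R\,,\qquad\diam\Phi(J)\geq8^{-1/\theta}R/16\,.
\]
\end{lemma}
\begin{proof}
Composing with an automorphism of $\D$ and with a similarity, we may assume $\zeta=\Phi(0)=0$ and $\Phi'(0)=1$. By Koebe's theorem $|\Phi|\geq1/4$ on $\T$. For $a\in\partial G\cup\{\infty\}$, the holomorphic function $h_a(z)=z/\Phi(z)-z/a$ satisfies $h_a(0)=1$ and $|h_a|\leq8$ on $\T$. The mean of $\log|h_a|$ on $\T$ is nonnegative by subharmonicity, hence $\max_J|h_a|\geq8^{-1/\theta}$. The choice $a=\infty$ gives the first estimate. Any $a\in\Phi(J)$ gives the second, because $|h_a|\leq16|\Phi-a|$ on $\T$.
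\end{proof}

\subsection{Construction of the extension}

\begin{proof}[Proof of Theorem~\ref{ext}]
Let $G$ be the domain bounded by $f(\T)$, and choose $\Phi$ so that $\Phi=f$ at the three cube roots of unity. Then
\begin{equation}\label{psi}
\Phi(e^{it})=f(e^{i\psi(t)})\,,
\end{equation}
where $\psi$ is an increasing homeomorphism of $\R$ which fixes every point of $\frac{2\pi}3\Z$, and $\psi(t)-t$ is $2\pi$-periodic.

\step{I}{A diffeomorphism $\Psi$ of $\D$ with boundary values $e^{it}\mapsto e^{i\psi(t)}$.}
Let $k$ be the convolution of the characteristic function of $[-\frac12,\frac12]$ with a smooth even probability density supported in that interval. Then $k$ is a smooth even probability density supported in $[-1,1]$, with $k\geq\frac12$ on $[-\frac12,\frac12]$ and $\sum_{n\in\Z}k(\cdot+n)=1$. For $s>0$ consider the increasing function
\[
\psi_s(t)=\int\psi(t+s\tau)k(\tau)\,d\tau\,.
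\]
It is smooth in $(t,s)$, and $|\psi_s(t)-t|\leq2\pi/3$. By the last property of $k$ we have $\psi_{2\pi}(t)=t+m$, where $m$ is the mean of $\psi(t)-t$. Differentiating the kernel and integrating by parts, we find
\begin{equation}\label{stieltjes}
\partial_t\psi_s=\frac1s\int k\Big(\frac{r-t}s\Big)\,d\psi(r)>0\,,\qquad
\partial_s\psi_s=\frac1s\int\frac{r-t}s\,k\Big(\frac{r-t}s\Big)\,d\psi(r)\,,
\end{equation}
so that $|\partial_s\psi_s|\leq\partial_t\psi_s$. Fix a smooth function $\sigma$ on $[0,\infty)$ with $0\leq\sigma'\leq\frac12$, equal to $y/2$ for $y\leq1$ and to $2\pi$ for $y\geq20$. For $z=x+iy$ with $y>0$, set
\[
\alpha_\pm(z)=\psi_{\sigma(y)}(x\pm y)\,,\qquad H=\frac{\alpha_++\alpha_-}2+i\,\frac{\alpha_+-\alpha_-}2\,.
\]
Then $\operatorname{Im}H>0$, and $H$ extends continuously by $\psi$ to the real axis. The function $H(z)-z$ is $2\pi$-periodic, bounded by a geometric constant, and equal to $m$ for $y\geq20$. Hence
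\[
\Psi(e^{iz})=e^{iH(z)}\,,\qquad\Psi(0)=0
\]
defines a continuous map of $\overline\D$ which sends $\D$ smoothly into $\D$, is a rotation near $0$, and has the required boundary values.

Put $a_\pm=(\partial_t\psi_{\sigma(y)})(x\pm y)$. The bounds on $\partial_s\psi_s$ and $\sigma'$ give
\[
DH=\frac12\begin{pmatrix}1&1\\1&-1\end{pmatrix}\begin{pmatrix}a_+&0\\0&a_-\end{pmatrix}\begin{pmatrix}1&b_+\\1&-b_-\end{pmatrix},\qquad\frac12\leq b_\pm\leq\frac32\,.
\]
Since $|e^{iH(z)}|\approx|e^{iz}|$, at the point $\zeta=e^{iz}$ we obtain
\begin{equation}\label{DPsi}
\det D\Psi>0\,,\qquad|D\Psi|\lesssim\max\{a_+,a_-\}\,,\qquad|(D\Psi)^{-1}|\lesssim\frac1{\min\{a_+,a_-\}}\,.
\end{equation}
Thus $\Psi:\D\longrightarrow\D$ is a proper local diffeomorphism, hence a covering, hence a diffeomorphism. It is then also a homeomorphism of $\overline\D$.

\step{II}{The estimate $K^{-1}|\Phi'(\zeta)|\lesssim a_\pm\lesssim K|\Phi'(\zeta)|$.}
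Write $t_0=x\pm y$ and $\sigma=\sigma(y)$. We have $\sigma\approx\min\{y,1\}\approx1-|\zeta|$, so the number $R$ of Lemma~\ref{distortion} satisfies $R\approx\sigma|\Phi'(\zeta)|$. For $|t-t_0|\leq2\sigma$ we have $|e^{it}-\zeta|\leq\min\{3y,2\}\lesssim\sigma$, and so the Poisson kernel satisfies $(1-|\zeta|^2)/|e^{it}-\zeta|^2\gtrsim1/\sigma$. Divide $[t_0-2\sigma,t_0+2\sigma]$ into $40$ intervals $I$ of length $\sigma/10\leq\pi/5$. Then Lemma~\ref{distortion} applies to each arc $e^{iI}$, with a geometric constant $\theta$. By~\eqref{psi} it gives
\[
R\lesssim\diam\Phi(e^{iI})\leq K|\psi(I)|\,.
\]
If $I$ is neither the first nor the last interval, the lemma also gives points $t_1<t_2$, one in each neighbour of $I$, with $|\Phi(e^{it_j})-\Phi(\zeta)|\lesssim R$. Since $t_2-t_1<2\pi/3$ and $\psi$ fixes $\frac{2\pi}3\Z$, we have $\psi(t_2)-\psi(t_1)\leq4\pi/3$. An arc of at most this length is comparable to its chord, so
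\[
|\psi(I)|\leq\psi(t_2)-\psi(t_1)\lesssim|e^{i\psi(t_2)}-e^{i\psi(t_1)}|\leq K|\Phi(e^{it_2})-\Phi(e^{it_1})|\lesssim KR\,.
\]
By~\eqref{stieltjes}, $\sigma a_\pm$ is at least $|\psi(I)|/2$ for an interval $I$ ending at $t_0$, and at most the sum of $|\psi(I)|$ over the $20$ central intervals. Hence $R/K\lesssim\sigma a_\pm\lesssim KR$, as claimed.

\step{III}{Conclusion.}
Let $F=\Phi\circ\Psi^{-1}$. It extends $f$ by~\eqref{psi}. By~\eqref{DPsi} and Step~II we have $DF\in\M(CK)$ in $\D\setminus\{0\}$, and by continuity also at $0$.

Suppose that $e^{i\psi(t)}\in\Gamma$. Since $f$ is bi-Lipschitz, $\partial G$ is a regular smooth arc near $\Phi(e^{it})$. Thus $\Phi'$ is continuous and nonzero up to the boundary near $e^{it}$, and by~\eqref{psi} the function $\psi$ is $C^1$ near $t$, with $\psi'>0$. Now~\eqref{stieltjes} shows that $a_\pm\to\psi'(t)$ and $b_\pm\to1$ as $z\to t$. So $D\Psi$ has an invertible limit at $e^{it}$, and $DF$ has a limit at $e^{i\psi(t)}$.
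\end{proof}

\section{Approximation on the ``good triangles''}\label{sect:good}

In this section we make $u$ locally affine on most of $\Omega$.

\begin{proposition}\label{good}
For every $0<\eta\leq1/(20L)$ there are a map $w\in\HH(CL)$ which is $\eta$-close to $u$, and an open set $V\subseteq\Omega$ on which $w$ is locally affine, such that
\begin{equation}\label{goodest}
|\Omega\setminus V|\leq4\eta\,,\qquad\big|\{|Dw-Du|>4\eta\}\big|\leq4\eta\,.
\end{equation}
\end{proposition}

\begin{proof}
By the theorems of Rademacher and Egorov there is a compact set $E\subseteq\Omega$ of differentiability points, with $|\Omega\setminus E|\leq\eta$, such that for all sufficiently small $h<\dist(E,\partial\Omega)/2$
\begin{equation}\label{unif}
|u(z)-u(a)-Du(a)(z-a)|\leq\eta|z-a|\qquad\text{if }a\in E,\ |z-a|\leq h\,.
\end{equation}

\step{I}{Choice of the grid.}
Tile the plane by closed equilateral triangles $T$ of side $h$. On average over the translations of the tiling, the number of vertices in $\Omega\setminus E$ is $|\Omega\setminus E|/(2|T|)$. Each vertex belongs to six triangles, so we can fix a translation for which the triangles with a vertex in $\Omega\setminus E$ have total area at most $3\eta$. Call a triangle \emph{good} if its three vertices lie in $E$, and let $V$ be the union of the interiors of the good triangles. Every triangle meeting $E$ lies in $\Omega$, hence
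\begin{equation}\label{large}
|\Omega\setminus(E\cap V)|\leq4\eta\,.
\end{equation}

\step{II}{Interpolation.}
Let $T$ be good, let $A_T$ be the affine map equal to $u$ at its vertices, and let $a\in E\cap T$. By~\eqref{unif}, the affine map $A_T(z)-u(a)-Du(a)(z-a)$ is bounded by $\eta h$ at the vertices, and so on $T$. The inradius of $T$ is larger than $h/4$, thus
\begin{equation}\label{DA}
|DA_T-Du(a)|\leq4\eta\qquad\forall\,a\in E\cap T\,.
\end{equation}
In particular $DA_T\in\M(2L)$ by Lemma~\ref{matrix}(i). From~\eqref{unif} and~\eqref{DA} we also get
\begin{equation}\label{vertex}
|A_T(z)-u(z)|\leq5\eta|z-a|\qquad\text{for $z\in T$ and every vertex $a$ of $T$}\,.
\end{equation}
We set $w=A_T$ on each good triangle $T$, and $w=u$ on all the sides which do not belong to a good triangle.

\step{III}{The other triangles.}
If a triangle $T$ shares no side with a good one, we keep $w=u$ on $T\cap\Omega$. Let now $T$ be a triangle which is not good but shares a side with a good one. Then $T$ meets $E$, so $T\subseteq\Omega$. On each side of $T$ the map $w$ is either $u$ or its affine interpolation, hence it is $L$ bi-Lipschitz there. If $z$ and $z'$ lie on two different sides, meeting at the vertex $a$, then $|z-a|+|z'-a|\leq2|z-z'|$, and~\eqref{vertex} yields
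\[
|w(z)-u(z)|+|w(z')-u(z')|\leq10\eta|z-z'|\leq\frac{|z-z'|}{2L}\,.
\]
Thus $w$ is $2L$ bi-Lipschitz on $\partial T$. If $c$ is the center of $T$, then $|w-u|\leq h/(4L)<|u-u(c)|$ on $\partial T$. So $w|_{\partial T}$, like $u|_{\partial T}$, winds once anti-clockwise around $u(c)$. A radial map with geometric bi-Lipschitz constant takes $T$ onto a disc, hence Theorem~\ref{ext}, rescaled, extends $w$ to a Lipschitz map on $T$ with $Dw\in\M(CL)$ a.e.

The map $w$ is now locally Lipschitz on $\Omega$, with $Dw\in\M(CL)$ a.e. It differs from $u$ only on triangles meeting $E$. There $|w-u|\leq CLh$, because $w=u$ at the vertices. For small $h$ it is therefore $\eta$-close to $u$, and $w\in\HH(CL)$ by Lemma~\ref{invert}. Finally, \eqref{goodest} follows from~\eqref{large} and~\eqref{DA}.
\end{proof}

\section{Approximation out of the ``good triangles''}\label{sect:bad}

It remains to remove the singularities of $w$, changing it only on a small part of $V$.

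\begin{proposition}\label{smooth}
Let $w\in\HH(K)$ be smooth on an open set $V\subseteq\Omega$, and let $\eta>0$. Then there is a smooth diffeomorphism $v\in\HH(CK)$ which is $\eta$-close to $w$ and satisfies $|V\cap\{v\neq w\}|\leq\eta$.
\end{proposition}

We first deduce the theorem from the two propositions.

\begin{proof}[Proof of Theorem~\ref{main}, smooth case]
Apply Propositions~\ref{good} and~\ref{smooth} with $\eta\to0$, and recall that $Dv=Dw$ a.e.\ on $\{v=w\}$. We obtain smooth diffeomorphisms $v_n$ such that
\begin{equation}\label{seq}
\begin{gathered}
v_n\in\HH(CL)\,,\qquad v_n=u\text{ on }\partial\Omega\,,\\
v_n\to u\text{ uniformly}\,,\qquad Dv_n\to Du\text{ in measure}\,.
\end{gathered}
\end{equation}
Any sequence with these properties satisfies~\eqref{approximation} for large $n$. Indeed, $\|v_n^{-1}-u^{-1}\|_\infty\leq L\|v_n-u\|_\infty$. By bounded convergence, $Dv_n\to Du$ and $M_n:=(Dv_n)^{-1}\to M:=(Du)^{-1}$ in $L^p(\Omega)$. Finally, $Dv_n^{-1}=M_n\circ v_n^{-1}$ and $Du^{-1}=M\circ u^{-1}$. For every matrix field $P\in C_c(\Omega)$, a change of variables then gives
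\[
\|Dv_n^{-1}-Du^{-1}\|_p\leq(CL)^{2/p}\big(\|M_n-P\|_p+\|M-P\|_p\big)+\|P\circ v_n^{-1}-P\circ u^{-1}\|_p\,.
\]
We let first $n\to\infty$, so that the last term vanishes by uniform continuity, and then $P\to M$ in $L^p$.
\end{proof}

Proposition~\ref{smooth} rests on the following local statement. We call $S(w)$ the \emph{singular set} of $w$, that is, the set of points of $\Omega$ having no neighbourhood on which $w$ is smooth.

\begin{lemma}\label{disc}
There is a geometric constant $C_*\geq1$ with the following property. Let $w\in\HH(K)$, and let $B$ be an open disc with $\overline B\subseteq\Omega$. Then there is a continuous map $\tilde w$ on $\Omega$, equal to $w$ outside $B$, such that
\[
S(\tilde w)\subseteq S(w)\setminus B\,,\qquad D\tilde w\in\M(C_*K)\text{ in }B\,.
\]
\end{lemma}

We postpone its proof to the end of the section.

\begin{proof}[Proof of Proposition~\ref{smooth}]
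Let $0<\delta\leq1/2$, and apply Lemma~\ref{whitney} with $\rho=\delta d_\Omega$. For each square $Q$, let $B_Q\supseteq Q$ be the concentric open disc of radius $r_Q=\diam Q$. Then $\overline{B_Q}\subseteq\Omega$, and
\[
\delta d_\Omega/6\leq r_Q\leq2\delta d_\Omega\qquad\text{on }\overline{B_Q}\,.
\]
So the closed discs form a locally finite family in $\Omega$, and two of them which meet have radii in ratio at most $12$. The squares have disjoint interiors, so by comparing areas each closed disc meets fewer than $N$ others, for a geometric constant $N$. Colouring the discs one at a time, we can use $N$ colours in such a way that discs of the same colour have disjoint closures.

We keep only the discs which meet $\Omega\setminus V$. They cover $S(w)$, and they lie within distance $2\delta\diam\Omega$ of $\Omega\setminus V$. Since $V$ is open and bounded, for small $\delta$ they cover a part of $V$ of area at most $\eta$. We also require that $4NC_*^NK\delta\leq\min\{\eta,1/(2K)\}$.

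Set $w_0=w$. Given $w_{j-1}\in\HH(C_*^{j-1}K)$, with $1\leq j\leq N$, define $w_j$ by applying Lemma~\ref{disc} to $w_{j-1}$ in all the discs of colour $j$. Then $w_j$ is locally Lipschitz, with $Dw_j\in\M(C_*^jK)$ a.e. The two maps agree on the boundary of each of these discs, so inside it
\[
|w_j-w_{j-1}|\leq2C_*^jKr_Q\leq4C_*^NK\delta\,d_\Omega\,.
\]
Hence $w_j$ is $\min\{\eta,1/(2K)\}$-close to $w$, and $w_j\in\HH(C_*^jK)$ by Lemma~\ref{invert}. Each round removes the discs of one colour from the singular set and adds nothing to it. Thus $v=w_N$ is smooth, and being bi-Lipschitz it is a diffeomorphism.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{disc}]
After a translation and a rescaling we may assume $B=\D$. Let $\Gamma=\T\setminus S(w)$, and let $F$ be the extension of $w|_\T$ given by Theorem~\ref{ext}. Then $DF\in\M(K')$, with $K'=CK\geq K$.

At each point of $\Gamma$, the matrices $Dw$ and $DF$ belong to $\M(K')$ and agree on the tangent to $\T$. By Lemma~\ref{matrix}(ii), the segment between them lies in $\M(K')$. By continuity and Lemma~\ref{matrix}(i), there is an open set $W$ with $\Gamma\subseteq W\subseteq\Omega\setminus S(w)$ such that
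\begin{equation}\label{segment}
[Dw(z),DF(z)]\subseteq\M(2K')\qquad\forall\,z\in W\cap\D\,.
\end{equation}

We join the two maps with a logarithmic cut-off. Let $\lambda\geq0$ be a smooth function on $\R^2$ with $\{\lambda>0\}=W$ and $|\nabla\lambda|\leq1$, for instance a rapidly converging sum of bump functions. Let $\beta:\R\longrightarrow[0,1]$ be smooth, with $\beta=0$ on $(-\infty,0]$, $\beta=1$ on $[1,\infty)$ and $|\beta'|\leq2$. With $\gamma(z)=1-|z|^2$ and $\eps=1/(48K'^2)$, define in $\D$
\[
\chi=\beta\Big(\eps\log\frac\lambda\gamma\Big)\,,\qquad\tilde w=\chi w+(1-\chi)F\,,
\]
where $\chi=0$ if $\lambda=0$. Outside $\D$ let $\tilde w=w$. This map is continuous, since $F=w$ on $\T$.

The function $\chi$ is smooth in $\D$, and its support in $\D$ lies in $\{\lambda\geq\gamma\}\cap\D\subseteq W$. So $\tilde w$ is smooth in $\D$. Moreover $\chi=1$ near each point of $\Gamma$, so that $\tilde w=w$ in a neighbourhood of $\Gamma$. This proves that $S(\tilde w)\subseteq S(w)\setminus\D$.

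Off the support of $\chi$ we have $D\tilde w=DF$. On the support,
\[
D\tilde w=\chi Dw+(1-\chi)DF+(w-F)\otimes\nabla\chi\,,\qquad|\nabla\chi|\leq2\eps\Big(\frac1\lambda+\frac2\gamma\Big)\leq\frac{6\eps}\gamma\,.
\]
The maps $w$ and $F$ are $K'$-Lipschitz on $\overline\D$ and agree on $\T$, so $|w-F|\leq2K'\gamma$. Therefore $|(w-F)\otimes\nabla\chi|\leq12K'\eps=1/(4K')$. By~\eqref{segment} and Lemma~\ref{matrix}(i), $D\tilde w\in\M(4K')$.
\end{proof}

\section{Countably piecewise affine approximation}\label{sect:pa}

A diffeomorphism can be interpolated on any sufficiently fine triangulation with nondegenerate angles. This is well known, see for instance~\cite{IO}; with the lemmas of Section~\ref{sect:prel} the argument takes a few lines.

\begin{proof}[Proof of Theorem~\ref{main}, piecewise affine case]
Let $v\in\HH(K)$ be smooth and let $0<\delta\leq1/(4K)$. Define $\rho(z)$ as the supremum of the radii $r\leq\delta d_\Omega(z)$ such that $Dv$ oscillates by at most $\delta$ on the open disc with center $z$ and radius $r$. This function is positive and $1$-Lipschitz, so Lemma~\ref{whitney} applies. On each of the resulting squares $Dv$ oscillates by at most $\delta$.

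Two squares which meet have sides in ratio less than $4$, hence at most $2$. So the only vertices of squares that lie on the boundary of a square $Q$ are its corners and possibly the midpoints of its sides. Joining the center of each $Q$ to these vertices, we get a locally finite triangulation of $\Omega$ by right triangles.

Let $\hat v$ be affine on each triangle and equal to $v$ at the vertices. If $e$ is the unit direction of a leg of a triangle, then $D\hat v\,e$ is the mean of $Dv\,e$ along that leg. The two legs are orthogonal, hence $|D\hat v-Dv|\leq2\delta$ in the triangle, and so $|\hat v-v|\leq2\delta\diam Q\leq2\delta d_\Omega$. By Lemmas~\ref{matrix}(i) and~\ref{invert}, $\hat v\in\HH(2K)$ and $\hat v=v$ on $\partial\Omega$.

Applying this to the maps $v_n$ of~\eqref{seq}, with $\delta=\delta_n\to0$, we obtain countably piecewise affine maps which again satisfy~\eqref{seq}, with the constant doubled. As shown in Section~\ref{sect:bad}, they satisfy~\eqref{approximation} for large $n$.
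\end{proof}

\begin{thebibliography}{99}

\bibitem{Ball1} J.~M. Ball, \emph{Global invertibility of Sobolev functions and the interpenetration of matter}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{88} (1981), 315--328.

\bibitem{Ball2} J.~M. Ball, \emph{Singularities and computation of minimizers for variational problems}, in Foundations of computational mathematics (Oxford, 1999), London Math. Soc. Lecture Note Ser. \textbf{284}, Cambridge Univ. Press, 2001, 1--20.

\bibitem{BA} A. Beurling and L. Ahlfors, \emph{The boundary correspondence under quasiconformal mappings}, Acta Math. \textbf{96} (1956), 125--142.

\bibitem{DP} S. Daneri and A. Pratelli, \emph{Smooth approximation of bi-Lipschitz orientation-preserving homeomorphisms}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{31} (2014), 567--589; arXiv:1106.1192.

\bibitem{DPext} S. Daneri and A. Pratelli, \emph{A planar bi-Lipschitz extension theorem}, Adv. Calc. Var. \textbf{8} (2015), 221--266; arXiv:1110.6124.

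\bibitem{HP} S. Hencl and A. Pratelli, \emph{Diffeomorphic approximation of $W^{1,1}$ planar Sobolev homeomorphisms}, J. Eur. Math. Soc. \textbf{20} (2018), 597--656.

\bibitem{IKO} T. Iwaniec, L.~V. Kovalev and J. Onninen, \emph{Diffeomorphic approximation of Sobolev homeomorphisms}, Arch. Ration. Mech. Anal. \textbf{201} (2011), 1047--1067.

\bibitem{IO} T. Iwaniec and J. Onninen, \emph{Triangulation of diffeomorphisms}, Math. Ann. \textbf{368} (2017), 1133--1169.

\bibitem{Kov1} L.~V. Kovalev, \emph{Sharp distortion growth for bilipschitz extension of planar maps}, Conform. Geom. Dyn. \textbf{16} (2012), 124--131; arXiv:1203.3443.

\bibitem{Kov2} L.~V. Kovalev, \emph{Optimal extension of Lipschitz embeddings in the plane}, Bull. Lond. Math. Soc. \textbf{51} (2019), 622--632; arXiv:1808.04830.

\bibitem{MP} C. Mora-Corral and A. Pratelli, \emph{Approximation of piecewise affine homeomorphisms by diffeomorphisms}, J. Geom. Anal. \textbf{24} (2014), 1398--1424.

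\bibitem{Pom} Ch. Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, Berlin, 1992.

\bibitem{Pra} A. Pratelli, \emph{On the bi-Sobolev planar homeomorphisms and their approximation}, Nonlinear Anal. \textbf{154} (2017), 258--268.

\bibitem{PR} A. Pratelli and E. Radici, \emph{On the piecewise approximation of bi-Lipschitz curves}, Rend. Semin. Mat. Univ. Padova \textbf{138} (2017), 1--37.

\bibitem{Tukia} P. Tukia, \emph{Extension of quasisymmetric and Lipschitz embeddings of the real line into the plane}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{6} (1981), 89--94.

\bibitem{TV} P. Tukia and J. V\"ais\"al\"a, \emph{Lipschitz and quasiconformal approximation and extension}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{6} (1981), 303--342.

\end{thebibliography}

\end{document}
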